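\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
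\newcommand{\hZ}{\widehat{\mathcal{Z}}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\md}{\text{-}\mathrm{mod}}
\newcommand{\et}{\mathrm{et}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Witt Differential Operators at the Prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dodd attached to a smooth variety $X$ over a perfect field $k$ of characteristic $p$ a sheaf of Witt differential operators. He showed that its accessible modules recover Berthelot's $\cD$-modules of level $m\geq0$ on any lift of $X$, provided $(p,m)\neq(2,0)$. We settle the remaining case. The comparison holds for every lift once it is twisted by an Artin--Schreier class on $T^{*}X$, which comes from the obstruction to lifting Frobenius. We determine exactly when Dodd's local bimodules can be glued without a twist: this is always possible modulo $4$, is not always possible modulo $8$, and is never possible over $W(k)$ for a proper curve of genus at least $2$. For such curves, and for a class of varieties of every dimension, we show that the category of coherent modules of level zero determines, and is determined by, the lift modulo $4$.
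\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth variety over a perfect field $k$ of characteristic $p>0$, and let $\fX_{r}$ be a smooth lift of $X$ to $W_{r}(k)$. One of the first facts of crystalline theory is that the category of modules with quasi-nilpotent flat connection on $\fX_{r}$ does not depend on the lift: it is the category of crystals on $X$ \cite{BO}. If we drop the nilpotence condition we obtain all modules over Berthelot's ring $\cD_{\fX_{r}}^{(0)}$, the first in a sequence of rings $\cD_{\fX_{r}}^{(m)}$ \cite{Be1}. We allow $r=\infty$, in which case $\fX=\fX_{\infty}$ is a formal scheme over $W(k)$ and the rings are the $p$-adic completions $\hD_{\fX}^{(m)}$. It is natural to ask for a description of these larger categories in terms of $X$ alone.

An answer was given by Dodd \cite{Do}. He constructs a sheaf of rings $\hD_{W(X)}^{(m)}$ acting on the Witt vectors of $X$, and singles out a category of \emph{accessible} modules over it. Local coordinates on a lift of $X$ determine a lift of Frobenius, hence a map $\Phi$ to the Witt vectors, and hence a bimodule $\Phi^{*}\cD_{\fX_{r}}^{(m)}$ linking the two theories. His comparison theorem is the following.

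\begin{thm}[{\cite[Theorem 1.6, Corollaries 1.7 and 3.23]{Do}}]\label{thm:Dodd}
Let $m\geq0$, and suppose that $(p,m)\neq(2,0)$ or that $r=1$. Then the bimodules $\Phi^{*}\cD_{\fX_{r}}^{(m)}$ are independent of $\Phi$, and they glue to a bimodule which induces an equivalence
\[
D(\cD_{\fX_{r}}^{(m)}\md)\simeq D_{\mathrm{acc}}(\hD_{W(X)}^{(m)}/p^{r}\md).
\]
For $r=\infty$ the left side is to be read as the category of cohomologically complete complexes.
\end{thm}

The subject of this paper is the excluded case, which is that of ordinary flat connections when $p=2$. The difficulty is visible on the affine line. Translation by $p$ is the operator $\exp(p\partial)$; this series converges in $\hD^{(0)}$ for odd $p$, while for $p=2$ its coefficients are merely bounded. That is enough for nilpotent connections, which are treated for all $p$ in \cite[Section 3.2]{Do}, but not for general ones.

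The idea of this paper is to read $\exp(2\partial)$ as a Dwork exponential \cite{Dw} in the cotangent variable, the point being that $-2$ solves Dwork's equation $\pi^{p-1}=-p$ when $p=2$. Following this idea we attach an invertible $\cD_{\fX_{r}}^{(0)}$-bimodule $\cL_{r}(f)$ to each function $f$ on $T^{*}X$ vanishing on the zero section. It is additive in $f$ and unchanged by $f\mapsto f^{2}$, like the Artin--Schreier cover $y^{2}+y=f$. A cocycle of such functions therefore defines a twisted form of the category of $\cD^{(0)}_{\fX_{r}}$-modules (Definition \ref{def:twisted}).

There is a natural cocycle to use. Let $r\geq2$, and cover $\fX_{2}$ by open sets with lifts of Frobenius $F_{i}$. As in \cite{DI}, the differences $(F_{j}-F_{i})/2$ are sections of $F^{*}\cT_{X}$. This sheaf embeds in $\Sym^{2}\cT_{X}$ by $a\otimes v\mapsto av^{2}$, so they may be regarded as quadratic functions $f_{ij}$ on $T^{*}X$. We obtain a class
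\[
c=c(\fX_{r})\in H^{1}(T^{*}X,\cO).
\]
Then we have

\begin{thm}\label{thm:twisted}
Let $p=2$ and $2\leq r\leq\infty$. For every lift $\fX_{r}$, the local bimodules $\Phi^{*}\cD_{\fX_{r}}^{(0)}$ induce an equivalence
\[
D\bigl((\cD_{\fX_{r}}^{(0)},c)\md\bigr)\simeq D_{\mathrm{acc}}(\hD_{W(X)}^{(0)}/2^{r}\md),
\]
where on the left we have complexes of $c$-twisted modules, cohomologically complete if $r=\infty$. It identifies the coherent modules on the two sides.
\end{thm}

This is proved in Section \ref{subsec:change}. There we also show that two of the local bimodules are isomorphic modulo every power of $2$, but are isomorphic over $W(k)$ only when the two lifts of Frobenius agree modulo $4$.

Next we ask when the twist can be removed. For $r<\infty$, call a sheaf of $(\hD_{W(X)}^{(0)}/2^{r},\cD_{\fX_{r}}^{(0)})$-bimodules a \emph{comparison bimodule} if it is locally isomorphic to $\Phi^{*}\cD_{\fX_{r}}^{(0)}$. This is the object which Theorem \ref{thm:Dodd} supplies for odd $p$. For $r=\infty$ we require only that the reduction modulo each power of $2$ be a comparison bimodule.

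\begin{thm}\label{thm:criterion}
Let $p=2$.

1) Let $2\leq r<\infty$. Then $\fX_{r}$ has a comparison bimodule if and only if, for some $s\geq0$, the class $F^{s}c$ lifts to $H^{1}(T^{*}X,W_{r-1}\cO)$.

2) A formal lift $\fX$ has a comparison bimodule if and only if $F^{s}c=0$ for some $s\geq0$; equivalently, if and only if the Artin--Schreier boundary of $c$ in $H_{\et}^{2}(T^{*}X,\ZZ/2)$ vanishes.

In either case, when the condition holds there is a comparison bimodule inducing the untwisted equivalence of Theorem \ref{thm:Dodd}.
\end{thm}

\begin{cor}\label{cor:range}
Let $p=2$, and in 2) and 3) let $k$ be algebraically closed.

1) The equivalence of Theorem \ref{thm:Dodd} holds for every lift when $r=2$. If $X$ is a curve, it holds for every finite $r$.

2) There is a smooth projective surface over $W(k)$ with no comparison bimodule modulo $8$.

3) A formal lift $\fX$ of a proper curve has a comparison bimodule if and only if $X$ is $\mathbb{P}^{1}$, or a supersingular elliptic curve, or an ordinary elliptic curve whose Frobenius lifts to $\fX_{2}$.
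\end{cor}

These results are proved in Sections \ref{subsec:comparison} and \ref{subsec:examples}. They leave open the possibility that the two categories are equivalent through some unrelated functor. Our last theorem rules this out for a large class of varieties, and says exactly how much of the lift the category remembers.

\begin{thm}\label{thm:Torelli}
Let $k$ be algebraically closed of characteristic $2$. Suppose that $X$ is projective and contains no rational curve, and that $\Omega_{X}^{1}$ is strongly semistable of positive slope for some polarization. For instance, $X$ may be a curve of genus at least $2$, or a product of such curves. Let $\fX$ be a formal lift of $X$.

1) Let $\fY$ be a formal lift of any smooth variety. There is a $W(k)$-linear equivalence $\Coh(\hD_{\fX}^{(0)})\simeq\Coh(\hD_{\fY}^{(0)})$ if and only if $\fX_{2}\cong\fY_{2}$ over $W_{2}(k)$.

2) The category $\Coh(\hD_{\fX}^{(0)})$ is not $W(k)$-linearly equivalent to the category of coherent accessible $\hD_{W(Y)}^{(0)}$-modules, for $Y=X$ or for any other smooth variety $Y$.
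\end{thm}

So at $p=2$ no construction depending only on the special fibre can recover $\hD_{\fX}^{(0)}$-modules in general. The ``if'' direction of 1) is essentially Berthelot's \cite[Section 2.1]{Be2}, since the divided powers on the ideal $(4)$ are topologically nilpotent; what is new is the converse. The proof occupies Section \ref{sec:Torelli}. Some hypothesis on $X$ is needed here even when the Artin--Schreier class is nonzero. Example \ref{ex:exotic} gives a surface on which the two categories are equivalent although there is no comparison bimodule.

Finally, let us mention that another approach to connections without nilpotence, sheared prismatization, is announced in \cite[Remark 1.21]{BMV}. The sheared Witt vectors on which it rests also behave exceptionally at $p=2$, where their Verschiebung must be modified. We do not use that theory, nor compare with it. We also do not discuss pullback and pushforward.

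\subsection{Notations and conventions}

From now on $p=2$ and the level is $0$. Varieties are smooth, connected and separated, and $n=\dim X\geq1$. Open covers $\{U_{i}\}$ are finite, and consist of affine sets which have \'etale coordinates. Modules are left modules. We abbreviate
\[
\cD_{r}=\cD_{\fX_{r}}^{(0)},\qquad\cD=\cD_{\infty}=\hD_{\fX}^{(0)},\qquad\cR=\cR_{\infty}=\hD_{W(X)}^{(0)},\qquad\cR_{r}=\cR/2^{r}.
\]
We put $\cS=\Sym\cT_{X}$ and write $\cS^{+}$ for its part of positive degree, so that $H^{1}(T^{*}X,\cO)=H^{1}(X,\cO_{X})\oplus H^{1}(X,\cS^{+})$. The letter $F$ denotes Frobenius, and $\wp=F+1$. For a $2$-adically complete ring $B$, we write $B\langle\zeta\rangle$ for the ring of power series whose coefficients tend to $0$. For cohomological completeness we refer to \cite[Section 1.5]{KS}.

\section{Artin--Schreier Bimodules}

In this section we construct the bimodules $\cL_{r}(f)$ and the twisted categories. Witt differential operators play no role yet.

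\subsection{Local coordinates}

Suppose first that $r<\infty$. Let $U=\Spec(A)$ be open in $X$, and suppose that $\cA_{r}=\cO_{\fX_{r}}(U)$ has \'etale coordinates $T_{1},\dots,T_{n}$. We may write $\cA_{r}=\cA/2^{r}$ with $\cA$ a complete smooth $W(k)$-algebra, and lift the coordinates to $\cA$. The \emph{symbol} of $P=\sum a_{I}\partial^{I}$ is $\sigma(P)=\sum a_{I}\zeta^{I}\in\cA_{r}[\zeta_{1},\dots,\zeta_{n}]$. We identify $\cS(U)$ with $A[\zeta]$. The Leibniz rule reads
\begin{equation}\label{eq:star}
\sigma(PQ)=\sum_{I}I!\,\partial_{\zeta}^{[I]}\sigma(P)\cdot\partial_{T}^{[I]}\sigma(Q).
\end{equation}

The center $\cZ_{r}$ of $\cD_{r}$ was identified with $W_{r}(\cS)$ by Stewart and Vologodsky \cite{SV}. We need such an identification in terms of symbols, so we include an argument.

\begin{lem}\label{lem:center}
An operator $P$ is central if and only if $d\sigma(P)=0$, and in that case $\sigma(PQ)=\sigma(P)\sigma(Q)$ for all $Q$. There is an isomorphism of sheaves of rings $W_{r}(\cS)\to\cZ_{r}$ which, in every coordinate system, takes $\sum V^{i}[a_{i}]$ to the operator with symbol $\sum2^{i}\tilde{a}_{i}^{\,2^{r-i}}$. Here $\tilde{a}_{i}\in\cA_{r}[\zeta]$ is any lift of $a_{i}$.
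\end{lem}

\begin{proof}
The symbols of $[\partial_{l},P]$ and $[P,T_{l}]$ are the partial derivatives of $\sigma(P)$. Together with \eqref{eq:star}, this gives the first sentence. For any smooth $W_{r}(k)$-algebra $B$, the stated formula is a ring isomorphism from $W_{r}(B/2)$ onto the kernel of $d$ on $B$; this is the higher Cartier isomorphism \cite[III.1.4]{IR} in degree zero. Taking $B=\cA_{r}[\zeta]$ gives an isomorphism in each coordinate system.

It remains to see that these isomorphisms agree. Each turns $V$ into multiplication by $2$. Moreover $W_{r}(\cS)$ is additively generated by the elements $V^{i}(x)$, where $x$ is a product of Teichm\"uller representatives of functions and vector fields. Functions cause no difficulty, so consider a vector field $v$, lifted to $\cA$. Choose a $W(k)$-algebra map $\gamma:\cA\to\cA[[t]]$ with $\gamma\equiv1+tv$ modulo $t^{2}$. Put $N=2^{r}$ and write $[t^{N}]$ for the coefficient of $t^{N}$. Taylor's formula gives
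\[
N!\,[t^{N}]\gamma=\sum_{|I|\leq N}\frac{N!}{I!}\,\bigl([t^{N}](\gamma(T)-T)^{I}\bigr)\,\partial^{I}.
\]
The terms with $|I|<N$ are divisible by $N$, and the others add up to the operator with symbol $(\sum v(T_{l})\zeta_{l})^{N}$. So the image of $[v]$ is the reduction of the left side, which does not involve coordinates.
\end{proof}

We identify $\cZ_{r}$ with $W_{r}(\cS)$. Then $F:\cZ_{r}\to\cZ_{r-1}$ is reduction, and $V:\cZ_{r-1}\to\cZ_{r}$ is multiplication by $2$. The degree in $\zeta$ makes $\cZ_{r}$ a graded ring. This grading is independent of coordinates, since $V^{i}[a]$ has degree $2^{r-i}j$ for $a\in\Sym^{j}\cT_{X}$. The part of positive degree is $\cZ_{r}^{+}=W_{r}(\cS^{+})$.

Let $\cE_{r}$ be the completion of $\cD_{r}$ along $\cZ_{r}^{+}$; it is the ring called $\cD_{\fX_{r},\mathrm{crys}}^{(0)}$ in \cite{Do}. The symbol identifies $\cE_{r}(U)$ with $\cA_{r}[[\zeta]]$. The center of $\cE_{r}$, which is also the centralizer of $\cD_{r}$, is the product $\hZ_{r}$ of the graded pieces of $\cZ_{r}$. For a formal lift put $\cE=\cE_{\infty}=\lim\cE_{r}$. Then $\cD\subset\cE$ corresponds to $\cA\langle\zeta\rangle\subset\cA[[\zeta]]$. Since $\partial^{I}=I!\,\partial^{[I]}$, the ring $\cE$ acts on $\cO_{\fX}$, and this action is faithful.

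\subsection{Twisted modules}

We shall use the mutually inverse series
\begin{equation}\label{eq:series}
\begin{aligned}
\ell(t)&=\tfrac{1}{2}\log(1+2t)\in t+t^{2}+2t\,\ZZ_{2}\langle t\rangle,\\
\epsilon(t)&=\tfrac{1}{2}(\exp(2t)-1)\in\sum_{s\geq0}t^{2^{s}}+2t\,\ZZ_{2}[[t]].
\end{aligned}
\end{equation}
The next lemma is the case $p=2$ of the familiar convergence of Dwork's exponential.

\begin{lem}\label{lem:Dwork}
Let $B$ be a $2$-adically complete commutative ring without $2$-torsion. Let $f\in(B/2)[\zeta]$ have no constant term, and let $\tilde{f}\in B\langle\zeta\rangle$ be a lift with no constant term. The coset
\[
\Sigma_{B}(f)=(1+2B\langle\zeta\rangle)\exp(2\tilde{f})\subset1+2B[[\zeta]]
\]
depends only on $f$. We have $\Sigma_{B}(f+f')=\Sigma_{B}(f)\Sigma_{B}(f')$ and $\Sigma_{B}(f^{2})=\Sigma_{B}(f)$.
\end{lem}

\begin{proof}
For $h\in B\langle\zeta\rangle$ we have $\exp(4h)\in1+4B\langle\zeta\rangle$, so the coset does not depend on $\tilde{f}$. The product formula is clear. By \eqref{eq:series} we can write $\ell(\tilde{f})=\tilde{f}+\tilde{f}^{2}+2h$ with $h\in B\langle\zeta\rangle$, and then $\exp(2\tilde{f}+2\tilde{f}^{2})=(1+2\tilde{f})\exp(-4h)$. Hence $\Sigma_{B}(f+f^{2})=\Sigma_{B}(0)$.
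\end{proof}

For a local section $f$ of $\cS^{+}$ and $r<\infty$, put
\[
e(f)=1+2\epsilon([f])\in\hZ_{r},\qquad\cL_{r}(f)=\cD_{r}\,e(f)\subset\cE_{r}.
\]
As $e(f)$ is a central unit, $\cL_{r}(f)$ is an invertible $\cD_{r}$-bimodule. The symbol of $e(f)$ is $\exp(2\tilde{f}^{2^{r}})$. So Lemmas \ref{lem:center} and \ref{lem:Dwork} give, in any coordinates,
\begin{equation}\label{eq:symbols-L}
\sigma(\cL_{r}(f))=\cA_{r}[\zeta]\exp(2\tilde{f}).
\end{equation}
In particular $\cL_{r+1}(f)$ reduces to $\cL_{r}(f)$. For a formal lift we may therefore set $\cL(f)=\cL_{\infty}(f)=\lim\cL_{r}(f)\subset\cE$.

\begin{prop}\label{prop:L}
1) An operator whose symbol, in some coordinates, lies in $\Sigma_{\cA}(f)$ is a basis of $\cL(f)$ both as a left and as a right $\cD$-module.

2) For $1\leq r\leq\infty$ we have $\cL_{r}(0)=\cD_{r}$, $\cL_{r}(f)\cL_{r}(f')=\cL_{r}(f+f')$ and $\cL_{r}(f^{2})=\cL_{r}(f)$. Also $\cL_{1}(f)=\cD_{1}$ for all $f$.
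\end{prop}

\begin{proof}
Modulo $2^{r}$, an operator as in 1) lies in $(1+2\cD_{r})e(f)$, so it is a basis of $\cL_{r}(f)$ on either side. Now pass to the limit. For finite $r$, part 2) follows from \eqref{eq:symbols-L} and Lemma \ref{lem:Dwork}, because the symbol of $e(f)e(f')$ is the product of the symbols. The case $r=\infty$ follows by using the bases from 1).
\end{proof}

\begin{defn}\label{def:twisted}
Let $f=(f_{ij})$ be a \v{C}ech cocycle with values in $\cS^{+}$ on a cover $\{U_{i}\}$. An \emph{$f$-twisted $\cD_{r}$-module} is a family of $\cD_{r}|_{U_{i}}$-modules $\cN_{i}$, together with isomorphisms
\[
\cL_{r}(f_{ij})\otimes_{\cD_{r}}\cN_{j}\to\cN_{i},\qquad v\otimes x\mapsto vx,
\]
on double intersections, such that $v(v'x)=(vv')x$ on triple intersections. It is \emph{coherent} if each $\cN_{i}$ is. We write $(\cD_{r},f)\md$ and $\Coh(\cD_{r},f)$ for the resulting abelian categories.
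\end{defn}

Over each $U_{i}$ a twisted module is the same as an ordinary one, and for $r=1$ this is so on all of $X$. The category is unchanged if we refine the cover, or add $\wp$ of a cocycle to $f$. If we add a coboundary $g_{i}+g_{j}$, then $(\cN_{i})\mapsto(\cL_{r}(g_{i})\otimes\cN_{i})$ is an equivalence. So, up to equivalence, the category depends only on the image of $f$ in $H^{1}(X,\cS^{+})/\wp\subset H_{\et}^{2}(T^{*}X,\ZZ/2)$.

As a first application we compare two formal lifts $\fX$ and $\fY$ of $X$. Choose isomorphisms $\tau_{i}:\cO_{\fY}|_{U_{i}}\to\cO_{\fX}|_{U_{i}}$ lifting the identity. Then $\tau_{ij}=\tau_{i}\tau_{j}^{-1}$ is congruent to $1+2\xi_{ij}$ modulo $4$, for vector fields $\xi_{ij}$ on $X$. Their class $\xi\in H^{1}(X,\cT_{X})$ vanishes exactly when $\fX_{2}$ and $\fY_{2}$ are isomorphic as lifts of $X$.

\begin{prop}\label{prop:two-lifts}
There is a $W(k)$-linear equivalence $\hD_{\fY}^{(0)}\md\simeq(\cD,\xi)\md$ which preserves coherence and supports. Moreover $c(\fY)=c(\fX)+F\xi$.
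\end{prop}

\begin{proof}
Write $\tau_{ij}(T_{l})=T_{l}+2b_{l}$. By Taylor's formula $\tau_{ij}$ is the element of $\cE$ with symbol $\exp(2\sum b_{l}\zeta_{l})$, so it is a basis of $\cL(\xi_{ij})$. A $\hD_{\fY}^{(0)}$-module $\cN$ gives $\cD$-modules $\cN_{i}=\cN|_{U_{i}}$, on which $P$ acts as $\tau_{i}^{-1}P\tau_{i}$. The rule $\tau_{ij}\otimes x\mapsto x$ identifies gluing data for $\cN$ with a twisted module structure on $(\cN_{i})$.

For the last assertion, transport Frobenius lifts $F_{i}$ from $\fX$ to $\fY$ by means of $\tau_{i}$, and use the congruence $\tau_{ij}F_{j}\tau_{ij}^{-1}(a)\equiv F_{j}(a)+2\xi_{ij}(a)^{2}$ modulo $4$.
\end{proof}

\section{Accessibility}

We begin by recalling what we need from \cite{Do}. A \emph{chart} on $U=\Spec(A)$ is a complete smooth lift $\cA$ of $A$ with \'etale coordinates $T_{l}$. It determines a Frobenius lift $F_{\Phi}$ with $F_{\Phi}(T_{l})=T_{l}^{2}$, and a $W(k)$-algebra map $\Phi:\cA\to W(A)$ with $\Phi(T_{l})=[T_{l}]$; we name the chart after $\Phi$. The ring $W(A_{\mathrm{perf}})\supset W(A)$ is the $2$-adic completion of the free $\cA$-module on the monomials $[T]^{\lambda}$, for $\lambda\in(\ZZ[1/2]\cap[0,1))^{n}$. Let
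\[
\rho_{\Phi}:W(A_{\mathrm{perf}})\to\cA
\]
be the coefficient of the monomial $1$. It is $\cA$-linear and takes $V^{s}W(A)$ into $2^{s}\cA$. The following facts are proved by Dodd for all primes.

\begin{thm}[{\cite[Theorem 1.5, Corollary 2.27, Proposition 3.2, Corollary 3.15]{Do}}]\label{thm:input}
The sheaf of rings $\cR$ acts faithfully on $W\cO_{X}$. On a chart, with $\cD=\hD_{\cA}^{(0)}$, we have:

1) $\cR\circ\Phi$ is the bimodule $\Phi^{*}\cD$ of all sums $\sum_{s}\alpha_{s}\cdot\Phi\circ Q_{s}$, where $Q_{s}\in\cD$ and the $\alpha_{s}\in W(A)$ tend to $0$ in the $V$-adic topology. It is flat as a right $\cD$-module.

2) The projector $\pi_{\Phi}=\Phi\rho_{\Phi}$ of $W(A)$ belongs to $\cR$.
\end{thm}

It follows that $\rho_{\Phi}\cR\Phi=\cD$, so that $\pi_{\Phi}\cR\pi_{\Phi}\cong\cD$ and $\cR\pi_{\Phi}\cong\Phi^{*}\cD$. By \cite[Definition 3.17 and the proof of Theorem 3.18]{Do}, a complex $\cM$ of $\cR_{r}$-modules is accessible if and only if the map
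\begin{equation}\label{eq:counit}
\cR_{r}\pi_{\Phi}\otimes_{\cD_{r}}\pi_{\Phi}\cM\to\cM
\end{equation}
is a quasi-isomorphism on each chart of a cover. For $r=\infty$, the complex $\cM$ is required to be cohomologically complete, and the tensor product is cohomologically completed. The coherent accessible modules are those locally of the form $\cR_{r}\pi_{\Phi}\otimes_{\cD_{r}}\cN$ with $\cN$ coherent; for these no completion is needed \cite[Corollary 3.20]{Do}.

\subsection{Change of Frobenius lift}\label{subsec:change}

Let $\Phi$ and $\Psi$ be two charts with the same ring $\cA$. Let $f_{\Phi\Psi}\in\Sym^{2}\cT_{X}(U)$ be the quadratic function defined by $(F_{\Psi}-F_{\Phi})/2$. In any coordinates,
\[
f_{\Phi\Psi}=\sum_{l}a_{l}\zeta_{l}^{2},\qquad a_{l}=\tfrac{1}{2}(F_{\Psi}(T_{l})-F_{\Phi}(T_{l}))\bmod2.
\]
The link between Witt differential operators and the previous section is the

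\begin{prop}\label{prop:key}
We have $\rho_{\Phi}\cR\Psi=\cL(f_{\Phi\Psi})$, as sheaves of operators on the structure sheaf of $\mathrm{Spf}(\cA)$.
\end{prop}

\begin{proof}
Put $f=f_{\Phi\Psi}$ and use the coordinates of $\Phi$. Regard $B=W(A_{\mathrm{perf}})$ as an $\cA$-algebra through $\Phi$. The first two Witt components of $\Phi(a)$ are the reductions of $a$ and $(F_{\Phi}(a)-a^{2})/2$, and likewise for $\Psi$. Since $V=2F^{-1}$ on $B$, it follows that
\[
\Psi(T_{l})-\Phi(T_{l})=2b_{l},\qquad b_{l}\in B,\qquad b_{l}^{2}\equiv a_{l}\bmod2.
\]
Taylor's formula $\Psi(a)=\sum_{I}(2b)^{I}\Phi(\partial^{[I]}a)$ holds, because both sides are $W(k)$-algebra maps which agree modulo $2$ and on the $T_{l}$. So $v=\rho_{\Phi}\Psi$ belongs to $\cE$, and its symbol is obtained by applying $\rho_{\Phi}$ to the coefficients of $\exp(2\sum b_{l}\zeta_{l})$. Now $(\sum b_{l}\zeta_{l})^{2}\equiv f$ modulo $2$, so by Lemma \ref{lem:Dwork} this series lies in $(1+2B\langle\zeta\rangle)\exp(2\tilde{f})$. We may take $\tilde{f}\in\cA[\zeta]$. As $\rho_{\Phi}$ is $\cA$-linear, we find $\sigma(v)\in\Sigma_{\cA}(f)$. Thus $v$ is a basis of $\cL(f)$.

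The definition of $\cL(f)$ involves no coordinates, and $f_{\Psi\Phi}=f$. So by symmetry $u=\rho_{\Psi}\Phi$ is a basis of $\cL(f)$, and then so is $u^{-1}$, since $\cL(f)\cL(f)=\cD$. Using $\pi_{\Phi}\in\cR$ we obtain
\[
\cL(f)=\cD v=\rho_{\Phi}\cR\pi_{\Phi}\Psi\subset\rho_{\Phi}\cR\Psi,\qquad
u\,\rho_{\Phi}\cR\Psi=\rho_{\Psi}\pi_{\Phi}\cR\Psi\subset\cD.
\]
The second inclusion says that $\rho_{\Phi}\cR\Psi\subset u^{-1}\cD=\cL(f)$.
\end{proof}

Thus $\pi_{\Phi}\cR_{r}\pi_{\Psi}\cong\cL_{r}(f_{\Phi\Psi})$. The $\cR_{r}$-linear maps $\cR_{r}\pi_{\Phi}\to\cR_{r}\pi_{\Psi}$ are the right multiplications by sections of this sheaf. Such a map is right $\cD_{r}$-linear exactly when the section commutes with $\cD_{r}$. Therefore
\begin{equation}\label{eq:isoms}
\mathrm{Isom}_{\mathrm{bimod}}(\Phi^{*}\cD_{r},\Psi^{*}\cD_{r})=\{\text{central bases of }\cL_{r}(f_{\Phi\Psi})\}.
\end{equation}

\begin{cor}\label{cor:local}
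The bimodules $\Phi^{*}\cD_{r}$ and $\Psi^{*}\cD_{r}$ are isomorphic for every finite $r$. For $r=\infty$ they are isomorphic if and only if $F_{\Phi}\equiv F_{\Psi}$ modulo $4$.
\end{cor}

\begin{proof}
Put $f=f_{\Phi\Psi}$. For finite $r$, the element $e(f)$ is a central basis. A central element of $\cE$ has symbol in $\cA$, since $\cA$ has no $2$-torsion. So if $\cL(f)$ has a central basis, then $\exp(2\tilde{f})\in\cA\langle\zeta\rangle$. By \eqref{eq:series}, $\sum_{s}f^{2^{s}}$ is then a polynomial. As $f$ is homogeneous and $A$ is reduced, $f=0$. The converse is clear.
\end{proof}

For example, the coordinates $T$ and $T+2$ on the affine line give non-isomorphic bimodules. Now we can give the

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Cover $X$ by charts $(U_{i},\cA_{i},\Phi_{i})$ with identifications $\cA_{i}/2^{r}=\cO_{\fX_{r}}(U_{i})$. Write $\pi_{i}=\pi_{\Phi_{i}}$, and let $f=(f_{ij})$ be the resulting cocycle for $c$. Over $U_{i}\cap U_{j}$ choose an isomorphism between the two formal lifts which is the identity on $\fX_{r}$. Proposition \ref{prop:key} then gives
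\begin{equation}\label{eq:corners}
\pi_{i}\cR_{r}\pi_{j}\cong\cL_{r}(f_{ij})\subset\cE_{r}.
\end{equation}
Two choices of isomorphism differ by an automorphism whose symbol has the form $\exp(2^{r}\sum b_{l}\zeta_{l})$, and whose image in $\cE_{r}$ is therefore $1$. So \eqref{eq:corners} does not depend on the choice. Making compatible choices on a triple intersection, we see that it respects products.

A basis of $\cL_{r}(f_{ij})$ and its inverse now give $x\in\pi_{i}\cR_{r}\pi_{j}$ and $y\in\pi_{j}\cR_{r}\pi_{i}$ with $xy=\pi_{i}$ and $yx=\pi_{j}$. Hence multiplication induces isomorphisms
\[
\cL_{r}(f_{ij})\otimes_{\cD_{r}}\pi_{j}\cM\cong\pi_{i}\cM,\qquad\cR_{r}\pi_{i}\otimes_{\cD_{r}}\cL_{r}(f_{ij})\cong\cR_{r}\pi_{j},
\]
where $\cM$ is any $\cR_{r}$-module. By the first, $\Pi(\cM)=(\pi_{i}\cM)$ is an exact functor to $f$-twisted modules. By the second, for a twisted module $\cN$ the sheaves $\cR_{r}\pi_{i}\otimes_{\cD_{r}}\cN_{i}$ glue to an $\cR_{r}$-module $\Lambda(\cN)$. The functor $\Lambda$ is left adjoint to $\Pi$, and it is exact by Theorem \ref{thm:input}. The adjunction therefore passes to derived categories. When $r=\infty$ we restrict to cohomologically complete complexes and follow $\Lambda$ by completion. Note that $\Pi$ commutes with completion, being locally a $W(k)$-linear direct summand.

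The unit of the adjunction is an isomorphism, because $\pi_{i}\cR_{r}\pi_{i}=\cD_{r}$. So the left adjoint is fully faithful, and its image consists of the complexes on which the counit is an isomorphism. On $U_{i}$ the counit is \eqref{eq:counit}, so these are the accessible complexes. The statement on coherent modules follows from their local description.
\end{proof}

\subsection{Comparison bimodules}\label{subsec:comparison}

By \eqref{eq:isoms}, gluing the local bimodules amounts to finding a cocycle of central bases. A logarithm makes this problem additive. We write $h_{0}\in\cS$ for the first component of a Witt vector $h$.

\begin{lem}\label{lem:log}
Let $2\leq r<\infty$. The map
\[
\Log:1+V\hZ_{r-1}^{+}\to\hZ_{r-1}^{+},\qquad1+Vx\mapsto\ell(x),
\]
is an isomorphism of groups, compatible with reduction. For $f\in\cS^{+}$, it restricts to a bijection
\[
\{\text{central bases of }\cL_{r}(f)\text{ with degree zero part }1\}\to\{h\in\cZ_{r-1}^{+}:h_{0}\in f+\wp\cS^{+}\}.
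\]
\end{lem}

\begin{proof}
We have $(1+Vx)(1+Vy)=1+V(x+y+2xy)$, so $\Log$ is a homomorphism. Its inverse is $h\mapsto1+V\epsilon(h)$.

The central bases of $\cL_{r}(f)$ form the set $\cZ_{r}^{\times}e(f)$. Units of $\cS$ have degree zero, so the bases with degree zero part $1$ form the set $(1+V\cZ_{r-1}^{+})e(f)$. Since $2=VF$, we have
\begin{equation}\label{eq:e}
e(f)=1+V\epsilon([f^{2}]),
\end{equation}
and so $\Log e(f)=[f^{2}]$. It remains to show that the group $\ell(\cZ_{r-1}^{+})$ consists of those $h\in\cZ_{r-1}^{+}$ with $h_{0}\in\wp\cS^{+}$. By \eqref{eq:series}, $\ell$ preserves $\cZ_{r-1}^{+}$ and $\ell(x)_{0}=\wp(x_{0})$. Conversely, suppose $h_{0}=\wp(a)$. Then $h'=h-\ell([a])$ has first component zero, so it is nilpotent. Hence $\epsilon(h')\in\cZ_{r-1}^{+}$, and $h'=\ell(\epsilon(h'))$.
\end{proof}

\begin{lem}\label{lem:graded}
Let $N=\bigoplus_{j\geq1}N_{j}$ be a graded $\mathbb{F}_{2}$-vector space with an additive map $F$ which doubles degrees. A homogeneous element $c$ lies in $\wp N$ if and only if $F^{s}c=0$ for some $s$.
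\end{lem}

\begin{proof}
If $F^{s}c=0$, then $c=\wp(c+\dots+F^{s-1}c)$. If $c=\wp x$, then $x=c+\dots+F^{t-1}c+F^{t}x$ for every $t$. Letting $t$ grow, we see that each $F^{s}c$ is a homogeneous component of $x$. Almost all of these vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
1) Let $\cB$ be a comparison bimodule, and choose isomorphisms $\cB|_{U_{i}}\cong\Phi_{i}^{*}\cD_{r}$. By \eqref{eq:isoms} and \eqref{eq:corners}, the transition maps form a cocycle of central bases of the $\cL_{r}(f_{ij})$. Divide each by its degree zero part and apply $\Log$. By Lemma \ref{lem:log} we obtain a class
\[
h(\cB)\in H^{1}(X,\cZ_{r-1}^{+}),\qquad h(\cB)_{0}\in c+\wp H^{1}(X,\cS^{+}).
\]
For the second relation, note that $\wp$ is injective on $\cS^{+}$, so that a cochain is a cocycle if its image under $\wp$ is. The class $h(\cB)$ does not depend on the local isomorphisms, since two systems of them can be merged into one.

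The image $M$ of $H^{1}(X,\cZ_{r-1}^{+})$ in $H^{1}(X,\cS^{+})$ under $h\mapsto h_{0}$ is a graded subgroup stable under $F$. Lemma \ref{lem:graded}, applied to $H^{1}(X,\cS^{+})/M$, shows that $F^{s}c\in M$ for some $s$. This is the stated condition.

Conversely, suppose $F^{s}c\in M$. On a cover by charts we can represent a lift of $F^{s}c$ by a cocycle $h_{ij}$ with $(h_{ij})_{0}=f_{ij}^{2^{s}}$. By Lemma \ref{lem:log}, the elements $\Log^{-1}(h_{ij})$ form a cocycle of central bases of the $\cL_{r}(f_{ij})$. They glue the $\Phi_{i}^{*}\cD_{r}$ to a comparison bimodule $\cB$. The functor $\cB\otimes_{\cD_{r}}(-)$ and its right adjoint $\sHom_{\cR_{r}}(\cB,-)$ are locally the functors $\Lambda$ and $\Pi$ above. They give an equivalence by the same argument.

2) The two conditions on $c$ are equivalent, by the Artin--Schreier sequence and Lemma \ref{lem:graded}. Suppose they hold, and write $f_{ij}^{2^{s}}=g_{i}+g_{j}$ with $g_{i}\in\cS^{+}(U_{i})$. Then $\cL(f_{ij})\cL(g_{j})=\cL(g_{i})$, so the bimodules $\Phi_{i}^{*}\cD\otimes_{\cD}\cL(g_{i})$ glue. The result is a comparison bimodule, since $\cL_{r}(g_{i})$ has a central basis for each finite $r$. The functor it defines is the equivalence $\cN\mapsto(\cL(g_{i})\otimes\cN)$ followed by the equivalence of Theorem \ref{thm:twisted}.

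Conversely, let $\cB$ be a comparison bimodule for $\fX$. For every $r$, the class $h(\cB/4)\in H^{1}(X,\cZ_{1}^{+})$ is the reduction of $h(\cB/2^{r+1})\in H^{1}(X,\cZ_{r}^{+})$. The reduction map $\cZ_{r}^{+}\to\cZ_{1}^{+}=\cS^{+}$ is $h\mapsto h_{0}^{2^{r-1}}$, so it lands in the sum of the $\Sym^{j}\cT_{X}$ with $j\geq2^{r-1}$. As $r$ is arbitrary, $h(\cB/4)=0$. Therefore $c\in\wp H^{1}(X,\cS^{+})$.
\end{proof}

\subsection{Examples}\label{subsec:examples}

For $k$ algebraically closed, fix the canonical lift $\mathfrak{S}$ of an ordinary elliptic curve $S$, and its connected \'etale double cover $\mathfrak{C}\to\mathfrak{S}$. Write $C$ for the special fibre of $\mathfrak{C}$ and $t$ for the involution of the cover.

\begin{proof}[Proof of Corollary \ref{cor:range}]
1) For $r=2$ the condition of Theorem \ref{thm:criterion} is empty. For larger $r$ the obstruction to lifting $c$ lies in a group $H^{2}(X,-)$, which vanishes on a curve.

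2) Let $E$ be an ordinary elliptic curve, with a nonzero invariant differential $\omega$. Frobenius is injective on $H^{1}(T^{*}E,\cO)=H^{1}(E,\cO_{E})\otimes k[\zeta]$. So by Proposition \ref{prop:two-lifts} we can lift $E$ to an elliptic curve $\mathfrak{E}$ with $c(\mathfrak{E})\neq0$. Let $\fX$ be the quotient of $\mathfrak{C}\times\mathfrak{E}$ by the free involution $(t,-1)$. It is a smooth projective surface.

In characteristic $2$ the form $\omega$ is invariant under $-1$, so it descends to a section $\omega:X\to T^{*}X$. Put $\alpha=\omega^{*}c(\fX)\in H^{1}(X,\cO_{X})$. The class $c$ is compatible with \'etale maps and with products. So the pullback of $\alpha$ to a fibre $\{x\}\times E$ is $\omega^{*}c(\mathfrak{E})$, which is not killed by any power of $F$.

If $\fX_{3}$ had a comparison bimodule, some $F^{s}\alpha$ would lift to $H^{1}(X,W_{2}\cO)$. This module has finite length. Hence it is the direct sum of a part on which $F$ is nilpotent and a part generated by $F$-fixed elements, and the latter come from $H_{\et}^{1}(X,\ZZ/4)$. After increasing $s$, then, $F^{s}\alpha$ is a linear combination of images of classes $\chi\in H_{\et}^{1}(X,\ZZ/4)$. The pullback of such a $\chi$ to $C\times E$ has the form $\chi_{C}+\chi_{E}$, and invariance under $(t,-1)$ gives $\chi_{E}=-\chi_{E}$. Since $H_{\et}^{1}(E,\ZZ/4)\cong\ZZ/4$, the class $\chi_{E}$ is divisible by $2$ and maps to zero in $H^{1}(E,\cO_{E})$. So $F^{s}\alpha$ vanishes on $\{x\}\times E$, a contradiction.

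3) On a curve $F^{*}\cT_{X}=\Sym^{2}\cT_{X}$, so $c$ is exactly the obstruction to lifting Frobenius to $\fX_{2}$. It vanishes in genus $0$. In genus $1$, Frobenius on $H^{1}(T^{*}X,\cO)$ is zero or injective according as $X$ is supersingular or ordinary. In higher genus no $F^{s}c$ vanishes, by Lemma \ref{lem:vanishing} below.
\end{proof}

\section{Dependence on the Lift}\label{sec:Torelli}

In this section we prove Theorem \ref{thm:Torelli}. Until Section \ref{subsec:exotic}, the field $k$, the variety $X$ and its lift $\fX$ are as in that theorem. The main point is that twisting really does change the category:

\begin{thm}\label{thm:rigid}
Let $f$ be a cocycle with values in $\Sym^{j}\cT_{X}$, for some $j\geq1$. Suppose there is a $W(k)$-linear equivalence $\Theta:\Coh(\cD)\to\Coh(\cD,f)$ which preserves supports in $X$. Then $f$ is a coboundary.
\end{thm}

We shall extract from $\Theta$ a family of operators on $\cO_{\fX}$, show that they lie in $\cE$, and then read off the conclusion modulo $4$. We treat the last two steps first.

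\subsection{Operators on the structure sheaf}

Say that a representation of $GL_{n}$ has degree $j$ if each scalar $a$ acts as $a^{j}$. For curves, parts 2) and 3) of the next lemma go back to Tango \cite{Ta} and Raynaud \cite{Ra}, and we follow their arguments.

\begin{lem}\label{lem:vanishing}
1) A bundle associated to $\cT_{X}$ by a representation of positive degree has no nonzero global section.

2) Frobenius is injective on $H^{1}(X,\cS^{+})$.

3) The class $c(\fX)$ is nonzero.
\end{lem}

\begin{proof}
1) By Ramanan and Ramanathan \cite[Theorem 3.23 and Section 4]{RR}, the bundle associated to a strongly semistable bundle by a representation of degree $j$ is semistable. In our case its slope is $j\mu(\cT_{X})<0$.

2) Use the sequence $0\to\cO\xrightarrow{F}\cO\to d\cO\to0$ on $T^{*}X$. It shows that the kernel of $F$ on $H^{1}(X,\Sym^{j}\cT_{X})$ is a subquotient of the degree $2j$ part of $H^{0}(T^{*}X,\Omega^{1})$. The degree $2j$ part of $\Omega^{1}_{T^{*}X}$ is an extension of $\Sym^{2j-1}\cT_{X}\otimes\cT_{X}$ by $\Sym^{2j}\cT_{X}\otimes\Omega_{X}^{1}$. For $j\geq1$ neither has sections, by 1).

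3) The quotient $\Sym^{2}\cT_{X}/F^{*}\cT_{X}=\bigwedge^{2}\cT_{X}$ has no sections. So if $c=0$, then Frobenius lifts to a map $\tilde{F}$ on $\fX_{2}$. The map $d\tilde{F}/2:F^{*}\Omega_{X}^{1}\to\Omega_{X}^{1}$ is nonzero, as it induces the inverse Cartier operator \cite{DI}. But it is a section of $F^{*}\cT_{X}\otimes\Omega_{X}^{1}$, which has degree $1$.
\end{proof}

\begin{prop}\label{prop:operators}
Let $f$ be as in Theorem \ref{thm:rigid}. Suppose given $W(k)$-linear automorphisms $u_{i}$ of the sheaves $\cO_{\fX}|_{U_{i}}$, congruent to the identity modulo $2$, such that

a) conjugation by $u_{i}$ preserves $\cD$ and induces the identity on $\cD_{1}$;

b) $v_{ij}=u_{i}u_{j}^{-1}$ is a basis of the left $\cD$-module $\cL(f_{ij})$.

Then $f$ is a coboundary.
\end{prop}

\begin{proof}
Let $\cH$ be the $2$-adic completion of Grothendieck's sheaf of differential operators on $\fX$. Its local sections are the sums $\sum a_{I}\partial^{[I]}$ with $a_{I}\to0$. The subring $\cE\subset\cH$ is defined by the conditions $I!\mid a_{I}$. So it is $2$-adically closed, and $\mathcal{K}=\cE\cap(1+2\cH)$ is a closed subgroup of $1+2\cH$.

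First we show that $u_{i}\in1+2\cH$. If $y\in\cD$ is central modulo $2$ and $s\geq1$, then
\begin{equation}\label{eq:square}
(y+2^{s}P)^{2}\equiv y^{2}\pmod{2^{s+1}}\qquad\text{for all }P\in\cD.
\end{equation}
Starting from $y=a^{2}$ for a function $a$, and using a), we find that $u_{i}$ commutes with $a^{2^{r}}$ modulo $2^{r}$. The ideal generated by the elements $a^{2^{r}}\otimes1-1\otimes a^{2^{r}}$ contains a power of the ideal of the diagonal of $\fX_{r}$. So $u_{i}$ is a differential operator modulo each $2^{r}$, as required.

Next we show that $u_{i}\in\cE$. For $s\geq1$ let $\cG_{s}\subset\cH/2$ be the image of $\cH\cap2^{-s}\cE$. It is spanned over $\cO_{X}$ by those $\partial^{[I]}$ with $\mathrm{val}_{2}(I!)\leq s$. Filter $(\cH/2)/\cG_{s}$ by order. The graded piece of order zero vanishes. The piece of order $d\geq1$ is associated to $\cT_{X}$ by a representation of degree $d$, namely the quotient of the divided power $\Gamma^{d}(k^{n})$ by the image of $\Gamma^{d}(W(k)^{n})\cap2^{-s}\Sym^{d}(W(k)^{n})$. So Lemma \ref{lem:vanishing} gives
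\begin{equation}\label{eq:no-sections}
H^{0}(X,(\cH/2)/\cG_{s})=0.
\end{equation}
Suppose we have found $\kappa_{i}\in\mathcal{K}(U_{i})$ with $\kappa_{i}u_{i}=1+2^{s}P_{i}$ and $P_{i}\in\cH(U_{i})$; for $s=1$ we can take $\kappa_{i}=1$. The operator $\kappa_{i}v_{ij}\kappa_{j}^{-1}$ lies in $\cE$, and it is congruent to $1+2^{s}(P_{i}-P_{j})$ modulo $2^{s+1}\cH$. So the $P_{i}$ define a global section of $(\cH/2)/\cG_{s}$. By \eqref{eq:no-sections} there are $Q_{i}\in\cH\cap2^{-s}\cE$ with $Q_{i}\equiv P_{i}$ modulo $2\cH$. Replacing $\kappa_{i}$ by $(1-2^{s}Q_{i})\kappa_{i}$ increases $s$ by one. Hence $u_{i}$ is a limit of elements of $\mathcal{K}$, and so $u_{i}\in\mathcal{K}$.

Now we show that $u_{i}\in1+2\cE$. By a), the image $\bar{u}_{i}$ of $u_{i}$ in $\cE_{1}$ is central. Its degree zero part is $u_{i}(1)\bmod2$, so $\bar{u}_{i}\in1+\hZ_{1}^{+}$. By b), $\bar{u}_{i}\bar{u}_{j}^{-1}$ is a unit of $\cD_{1}$, and hence a function. It is therefore $1$. So the $\bar{u}_{i}-1$ glue to a global section of $\hZ_{1}^{+}=\prod_{d\geq1}\Sym^{d}\cT_{X}$, which must vanish.

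Finally, write $u_{i}=1+2P_{i}$ with $P_{i}\in\cE$. For $Q\in\cD$ we have $u_{i}Qu_{i}^{-1}\equiv Q+2[P_{i},Q]$ modulo $4\cE$. So the image $\bar{P}_{i}\in\cE_{1}$ satisfies $[\bar{P}_{i},\cD_{1}]\subset\cD_{1}$. This says that $d\sigma(\bar{P}_{i})$ is a polynomial form, so almost all homogeneous components of $\sigma(\bar{P}_{i})$ are central. Choose $y_{i}\in\hZ_{1}(U_{i})$ with $\bar{P}_{i}-y_{i}\in\cD_{1}$. The image of $v_{ij}$ in $\cE_{2}$ is $1+2(P_{i}-P_{j})$, and it lies in $(1+2\cD_{2})e(f_{ij})$. By \eqref{eq:e} and \eqref{eq:series} we get
\[
y_{i}+y_{j}+\sum_{s\geq1}f_{ij}^{2^{s}}\in\cD_{1}\cap\hZ_{1}=\cS.
\]
Taking a homogeneous component of large degree shows that $f^{2^{s}}$ is a coboundary for large $s$. By Lemma \ref{lem:vanishing}, so is $f$.
\end{proof}

\subsection{Equivalences of categories}

Recall that $\cD_{1}$ is an Azumaya algebra of rank $4^{n}$ on $\Spec\cZ_{1}$, which as a $k$-scheme is the Frobenius twist $T^{*}X^{(1)}$ \cite{BMR}. We use Gabriel's theorem in the twisted form proved by Perego \cite[Theorem 1 and Sections 2--3]{Pe}. It says that a $k$-linear equivalence between the categories of coherent modules over Azumaya algebras on two smooth varieties determines an isomorphism $g$ of the varieties. The equivalence transports supports by $g$, and localizes over open sets to equivalences which are linear with respect to $g$. By Morita theory it is then given by an invertible bimodule.

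\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We first note that $\Theta$ induces isomorphisms of sheaves
\begin{equation}\label{eq:sheaf-hom}
\sHom(\cN,\cN')\cong\sHom(\Theta\cN,\Theta\cN'),
\end{equation}
compatible with composition. Indeed, consider coherent modules killed by $2^{r}$, twisted or not. For these, morphisms over an open set $U$ are the morphisms in the quotient category by the modules vanishing on $U$. (The graph of a morphism over $U$ has a largest extension to a submodule of $\cN\oplus\cN'$, and this extension is coherent.) Since $\Theta$ preserves supports, we get \eqref{eq:sheaf-hom} for such modules. The general case follows by passing to the limit, as coherent $\cD$-modules are $2$-adically complete \cite[Section 3.3]{Be1}.

On modules killed by $2$, the functor $\Theta$ is an autoequivalence of $\Coh(\cD_{1})$. It defines an automorphism $g$ of $T^{*}X^{(1)}$, which lies over $X^{(1)}$ because supports in $X$ are preserved.

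The action of $\cE$ on $\cO_{\fX}$ makes the family $(\cO_{\fX}|_{U_{i}})$ into a coherent twisted module $\cO^{f}$. Let $L=\Theta^{-1}(\cO^{f})$, which has no $2$-torsion. The $\cD_{1}$-module $\cO^{f}/2=\cO_{X}$ is a vector bundle of rank $2^{n}$ on the zero section. An invertible bimodule between Azumaya algebras of equal rank is \'etale locally free of rank one. So $L/2$ is a vector bundle of rank $2^{n}$ on the preimage of the zero section under $g$, which maps isomorphically to $X^{(1)}$. It follows that $L/2$ is a maximal Cohen--Macaulay $\cO_{X}$-module of rank one, that is, a line bundle. Hence $L$ is a line bundle with connection on $\fX$, and $L\otimes_{\cO_{\fX}}(-)$ is an autoequivalence of $\Coh(\cD)$. Composing with it, we may assume that $\Theta(\cO_{\fX})\cong\cO^{f}$. Then $g$ preserves the zero section.

Put $\cM=(\cM_{i})=\Theta(\cD)$. It has no $2$-torsion. By \eqref{eq:sheaf-hom} it carries a right action of $\cD$, which identifies $\cD^{\mathrm{op}}$ with its sheaf of endomorphisms, and
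\begin{equation}\label{eq:hom-O}
\cO_{\fX}\cong\sHom(\cM,\cO^{f})
\end{equation}
as left $\cD$-modules. The reduction $\cM/2$ is an invertible $\cD_{1}$-bimodule, on which $zx=x\,g^{*}(z)$ for $z\in\cZ_{1}$.

We claim that $g$ is the identity. It is given by a global section of $\bigoplus_{d\geq1}\Omega_{X}^{1}\otimes\Sym^{d}\cT_{X}$, so it is linear by Lemma \ref{lem:vanishing}. In coordinates, write $g^{*}(\partial_{a}^{2})=\sum_{b}\lambda_{ab}^{2}\partial_{b}^{2}$, and lift this to $Q_{a}=\sum_{b}\tilde{\lambda}_{ab}^{2}\partial_{b}^{2}\in\cD$. We now use the Poisson bracket on the center, in the manner of \cite{BK}. The two endomorphisms
\[
x\mapsto\partial_{a}^{2}x-xQ_{a},\qquad x\mapsto T_{l}^{2}x-xT_{l}^{2}
\]
of $\cM_{i}$ are divisible by $2$, so their commutator is divisible by $4$. On the other hand $[\partial_{b}^{2},T_{l}^{2}]\equiv2\delta_{bl}$ modulo $4$, so modulo $4$ this commutator is $x\mapsto2x(\delta_{al}-\tilde{\lambda}_{al}^{2})$. Therefore $\lambda_{al}=\delta_{al}$, which proves the claim.

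Since $\cD_{1}$ is Azumaya, $\cM/2$ is now the tensor product of $\cD_{1}$ with a line bundle on $T^{*}X^{(1)}$. Every such line bundle comes from $X^{(1)}$. So after refining the cover we can find bases $m_{i}$ of the left modules $\cM_{i}$ whose reductions commute with $\cD_{1}$. Then $m_{i}P=\gamma_{i}(P)m_{i}$, for automorphisms $\gamma_{i}$ of $\cD|_{U_{i}}$ which are trivial modulo $2$. Also $m_{i}=v_{ij}m_{j}$, for bases $v_{ij}$ of $\cL(f_{ij})$.

Let $u_{i}$ be the automorphism of $\cO_{\fX}|_{U_{i}}$ given by \eqref{eq:hom-O} followed by evaluation at $m_{i}$. The two relations become
\[
u_{i}P=\gamma_{i}(P)u_{i},\qquad u_{i}=v_{ij}u_{j}.
\]
Modulo $2$ the map $u_{i}$ is $\cD_{1}$-linear, so it is multiplication by the square of a unit. Dividing $m_{i}$ by a lift of that square, we may assume that $u_{i}$ is the identity modulo $2$. Proposition \ref{prop:operators} now applies.
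\end{proof}

With this in hand we can give the

\begin{proof}[Proof of Theorem \ref{thm:Torelli}]
If $\fX_{2}\cong\fY_{2}$, then Proposition \ref{prop:two-lifts} applies with $\xi=0$ and gives an equivalence.

Now let $\Theta$ be a $W(k)$-linear equivalence from $\Coh(\cD)$ to either $\Coh(\hD_{\fY}^{(0)})$, where $\fY$ has special fibre $Y$, or the category of coherent accessible modules on $Y$. In both cases the objects killed by $2$ form the category $\Coh(\cD_{Y}^{(0)})$; in the second case this is Theorem \ref{thm:Dodd} for $r=1$. So we obtain an isomorphism $g:T^{*}X^{(1)}\to T^{*}Y^{(1)}$.

As $X$ is proper and has no rational curves, the composite of $g^{-1}$ with the projection to $X^{(1)}$ is constant on the fibres of $T^{*}Y^{(1)}$. So it factors through a map $Y^{(1)}\to X^{(1)}$. The zero section of $T^{*}X^{(1)}$ provides a section of this map. That section is a closed immersion between varieties of the same dimension, so the map is an isomorphism. Use it to identify $Y$ with $X$. Then $\Theta$ preserves supports, since a coherent module has the same support as its reduction modulo $2$.

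In the first case, $\fY$ is now a second lift of $X$, and the target of $\Theta$ is $\Coh(\cD,\xi)$ by Proposition \ref{prop:two-lifts}. Theorem \ref{thm:rigid} gives $\xi=0$, so $\fX_{2}\cong\fY_{2}$. In the second case the target is $\Coh(\cD,c)$ by Theorem \ref{thm:twisted}. Theorem \ref{thm:rigid} gives $c=0$, contradicting Lemma \ref{lem:vanishing}.
\end{proof}

\subsection{An exceptional equivalence}\label{subsec:exotic}

One might hope that a nonzero Artin--Schreier class obstructs every equivalence, on every variety. We finish by showing that it does not.

\begin{example}\label{ex:exotic}
Keep the double cover $\mathfrak{C}\to\mathfrak{S}$ of Section \ref{subsec:examples}. Let $\mathfrak{G}=\mathrm{Spf}\,W(k)\langle T^{\pm1}\rangle$, with the two involutions $\iota_{\pm}(T)=\pm T^{-1}$, and put
\[
\fX_{\pm}=(\mathfrak{C}\times\mathfrak{G})/(t,\iota_{\pm}).
\]
These are lifts of the same surface $X$. The Frobenius lift of $\mathfrak{S}$ and the map $T\mapsto T^{2}$ give a Frobenius lift on $\fX_{+}$. So $c(\fX_{+})=0$, and the untwisted equivalence holds for $\fX_{+}$.

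Put $\theta=T\partial_{T}$. Modulo $4$, the automorphism $T\mapsto-T$ is $1+2\theta$. So the two lifts differ by the class $\xi=\alpha\theta$, where $\alpha\in H^{1}(X,\cO_{X})$ is the class of the double cover. Pull $\xi$ back by the one-form $dT/T$ on $X$, and restrict to the curve $T=1$. The result is the class of $C\to S$ in $H^{1}(S,\cO_{S})$, which is nonzero and fixed by $F$. So no power of $F$ kills $c(\fX_{-})=F\xi$, and $\fX_{-}$ has no comparison bimodule.

Nevertheless $\hD_{\fX_{+}}^{(0)}\cong\hD_{\fX_{-}}^{(0)}$ as sheaves of $W(k)$-algebras. To see this, consider
\[
w(x)=(1+2x)\exp\bigl(x\log(1+4x+4x^{2})\bigr)\in1+2\ZZ_{2}\langle x\rangle,
\]
which satisfies $w(x)w(-1-x)=-1$. The formulas $\gamma(\theta)=\theta$ and $\gamma(T)=Tw(\theta)$ respect the relation $\theta T=T(\theta+1)$, so they define an automorphism of $\Gamma(\mathfrak{G},\hD_{\mathfrak{G}}^{(0)})$. It is trivial modulo $2$. By \eqref{eq:square} it fixes $T^{2^{r}}$ modulo $2^{r}$, and so it extends to the sheaf of operators on $\mathfrak{C}\times\mathfrak{G}$. Both $\gamma\iota_{+}$ and $\iota_{-}\gamma$ take $\theta$ to $-\theta$, and
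\[
\gamma\iota_{+}(T)=T^{-1}w(\theta-1)^{-1}=-T^{-1}w(-\theta)=\iota_{-}\gamma(T).
\]
Hence $\gamma$ descends to the required isomorphism. In particular, the untwisted equivalence of categories holds for $\fX_{-}$ as well, although it is not induced by a comparison bimodule.
\end{example}

\end{document}
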